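\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\V{{\mathcal V}}
\def\MR{{M_{\R}}}
\def\oM{{\overline{M}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\wid}{wd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Moving lattice points into the skeleton\\ of a reflexive polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haase and Nill showed that in dimension $n\ge 3$ the lattice points of a
reflexive polytope $P$ generate the same lattice as those in its faces of
codimension two. We prove that every lattice point of $P$ can be moved into
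such a face by adding at most four vertices. The number four and the
codimension are optimal in every dimension. For the dilate $kP$, a number of
vertices depending only on $k$ suffices in the optimal range $n>2k$. For
Gorenstein polytopes of any index we determine, for all dilates, which cosets
of the vertex lattice meet the corresponding skeleton.
\end{abstract}

\section{Introduction and main results}

Reflexive polytopes are the input of Batyrev's mirror construction
\cite{Bat94}, and the lattice points in their faces carry topological
information about the resulting Calabi-Yau hypersurfaces.

Let $M\cong\Z^n$ be a lattice with dual lattice $N$. An $n$-dimensional
lattice polytope $P\subseteq\MR$ is \emph{reflexive} if it is cut out by
inequalities $\eta_F\ge-1$ with $\eta_F\in N$, one for each facet $F$. Its
\emph{$j$-skeleton} is the union of its faces of dimension at most $j$, and
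$\Lambda_j$ denotes the group generated by the lattice points in the
$j$-skeleton. In particular, $\Lambda_0$ is generated by the vertices.

For $n\ge3$, Batyrev and Kreuzer \cite[Cor.~1.9]{BK06} identified
$M/\Lambda_{n-2}$ with the fundamental group of a toric crepant resolution of
the associated hypersurface, whenever such a resolution exists. In answer to
a question of Morgan, Haase and Nill \cite{HN08} proved that
\begin{equation}\label{eq:HN}
\Lambda_{n-2}=\Lambda_{n-1}=\Lambda_n\qquad\text{for } n\ge3 .
\end{equation}
We know of no later strengthening of this theorem. It leaves several
questions open.
\begin{itemize}
\item How many points of the $(n-2)$-skeleton are needed to express a given
lattice point of $P$? Would a smaller skeleton do?
\item By \eqref{eq:HN}, the lattice points of $P$ and those of its
$(n-2)$-skeleton generate the same subgroup of $M/\Lambda_0$. Do they even
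have the same image?
\item What happens for dilates of $P$, and for the Gorenstein polytopes that
describe complete intersections \cite{BN08}?
\end{itemize}
This article answers these questions. We begin with the sharp form of
\eqref{eq:HN}. In all sums below, repetitions and the empty sum are allowed.

\begin{theorem}\label{thm:four}
Let $P$ be a reflexive polytope of dimension $n\ge3$, and let $x\in P\cap M$.
\begin{itemize}
\item[\rm(a)] There are vertices $v_1,\dots,v_t$ of $P$, with $t\le4$, such
that $x+v_1+\dots+v_t$ lies in the $(n-2)$-skeleton of $P$.
\item[\rm(b)] There are lattice points $y_1,\dots,y_t$ in the
$(n-2)$-skeleton of $P$, with $t\le3$, such that $x=\pm y_1\pm\dots\pm y_t$.
\end{itemize}
In every dimension $n\ge3$ the numbers $4$ and $3$ are best possible, and
there is a reflexive polytope with $\Lambda_{n-3}\ne\Lambda_{n-2}$.
\end{theorem}

An $n$-dimensional lattice polytope $P$ is \emph{Gorenstein of index $r$} if
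$rP$ is a lattice translate of a reflexive polytope. Its \emph{degree} is
$s=n+1-r$. Put $\oM=M\oplus\Z$, write $\deg$ for the last coordinate, and let
$\sigma$ be the cone over $P\times\{1\}$. We identify $kP$ with the slice of
$\sigma$ in degree $k$. Let $m\in\oM$ be the interior lattice point of $rP$,
and let $\Gamma\subseteq\oM$ be generated by $m$ and the vertices of $P$. In
the reflexive case $s=n$ and $\oM/\Gamma=M/\Lambda_0$.

\begin{theorem}\label{thm:gor}
Let $P$ be a Gorenstein polytope of degree $s\ge2$. Let $K$ be a coset of
$\Gamma$ in $\oM$, and let $\kappa$ be the smallest degree of a point of
$K\cap\sigma$. Then one of the following holds.
\begin{itemize}
\item[\rm(a)] $2\kappa<s$, and $K$ meets the $(s-2)$-skeleton of $kP$ for
every positive integer $k\ge\kappa$.
\item[\rm(b)] $2\kappa=s$, and $K$ meets the $(s-2)$-skeleton of no dilate of
$P$.
\end{itemize}
\end{theorem}

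So if $2k<s$, or if $s$ is odd, every lattice point of $kP$ is congruent
modulo $\Gamma$ to a lattice point in a face of $kP$ of codimension $r+1$. The
case $k=r=1$ contains \eqref{eq:HN}, whose hypothesis $n\ge3$ turns out to be
the inequality $2k<s$.

This inequality is sharp for every $k$. For $n=2k$ the crosspolytope
$P=\conv(\pm e_1,\dots,\pm e_n)$ is reflexive with respect to
$M=\Z^n+\Z(\frac12,\dots,\frac12)$. The point $(\frac12,\dots,\frac12)$ lies
in $kP$. On the other hand, a lattice point in the $(n-2)$-skeleton of $kP$
has a zero coordinate, and so belongs to $\Z^n$.

Our last result says that in the whole range $n>2k$ the number of vertices
needed is bounded independently of the polytope and of its dimension.

\begin{theorem}\label{thm:dilates}
For every $k\ge1$ there is a number $C(k)$ with the following property. If $P$
is a reflexive polytope of any dimension $n>2k$ and $x\in kP\cap M$, then there
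are vertices $v_1,\dots,v_t$ of $P$, with $t\le C(k)$, such that
$x+v_1+\dots+v_t$ lies in the $(n-2)$-skeleton of $kP$. The smallest such
number satisfies
\[
5\cdot4^{k-1}-1\;\le\;C(k)\;\le\;(100k^2)^{(16k)^{2k+1}} .
\]
\end{theorem}

By Theorem~\ref{thm:four} the lower bound is attained for $k=1$. We have not
determined the true order of growth of $C(k)$.

As in \cite{HN08}, the starting point is Nill's partial addition of lattice
points \cite[Prop.~4.1]{Nil05}. We use it to walk through $kP$ by adding one
vertex at a time. For Theorem~\ref{thm:four} we compare weights of the facets
that the walk visits, much as Cox \cite[\S4]{Cox95} compares degrees of
homogeneous coordinates. For Theorem~\ref{thm:gor} we construct a quadratic
function that grows on average by $s-2k$ along the walk, as long as the walk
avoids the skeleton. For Theorem~\ref{thm:dilates} we optimize this function
by the determinant method of John \cite{Joh48} and Kiefer and Wolfowitz
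\cite{KW60}. None of the proofs uses \eqref{eq:HN}. The examples that give the
lower bounds are collected in Section~\ref{sec:sharp}.

\section{Proof of Theorem \ref{thm:four}}

Let $P$ be a reflexive polytope of dimension $n\ge3$ with vertex set $\V$. Fix
weights $w_F>0$, one for each facet, with
\[
\sum_F w_F=1,\qquad\sum_F w_F\,\eta_F=0 .
\]
Two facets are \emph{adjacent} if they meet in a face of codimension two. Such
a face lies in no third facet.

\begin{definition}
Let $k\ge1$ and $x\in kP\cap M$.
\begin{itemize}
\item $S_k$ is the set of lattice points in the $(n-2)$-skeleton of $kP$, that
is, on at least two facets of $kP$.
\item A \emph{step} leads from $x$ to a point $x+v\in kP$ with $v\in\V$. A
\emph{walk} is a sequence of steps.
\item The \emph{depth} $d(x)$ is the least $t$ such that
$x+v_1+\dots+v_t\in S_k$ for some $v_i\in\V$. If there is no such $t$, then
$d(x)=\infty$.
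\end{itemize}
\end{definition}

Here is the form of the partial addition that we need.

\begin{lemma}\label{lem:add}
Let $x\in(kP\cap M)\setminus S_k$ and $y\in P\cap M$. If $x$ is interior, then
$x+y\in kP$. If $x$ lies on the facet $kF$, then $x+y\in kP$ if and only if
$y\notin F$. Moreover, $d(x)$ is the length of a shortest walk from $x$ to
$S_k$.
\end{lemma}

\begin{proof}
If $x\notin kG$, then $\eta_G(x)\ge1-k$, so $\eta_G(x+y)\ge-k$. This gives the
first two claims. If $x\in kF$ and $x+v_1+\dots+v_t\in S_k$, then not all
$v_i$ lie on $F$. Hence the terms of a shortest sum can be ordered so that they
form a walk.
\end{proof}

For the rest of this section $k=1$.

\begin{definition}
Let $x\in P\cap M$.
\begin{itemize}
\item We call $x$ a \emph{root} if it lies on exactly one facet $F_x$. The
other facets then split into
\[
Z(x)=\{G:\eta_G(x)=0\}\quad\text{and}\quad Z^+(x)=\{G:\eta_G(x)\ge1\}.
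\]
\item $\ell(x)$ is the least $t$ (possibly $\infty$) such that
$x=\pm y_1\pm\dots\pm y_t$ with $y_i\in S_1$. We put
$\delta(x)=\max(d(x),\ell(x))$.
\end{itemize}
\end{definition}

We have to show $d\le4$ and $\ell\le3$. Since $\V\subseteq S_1$, we have
$\ell\le d+1$, and a step lowers each of $d,\ell,\delta$ by at most one. The
origin and the points of $S_1$ have $\delta\le1$. So a point with
$\delta\ge2$ is a root, and a point with $\delta\ge3$ has $d\ge2$.

\begin{lemma}\label{lem:two}
Let $x$ be a root and $F=F_x$.
\begin{itemize}
\item[\rm(a)] Every $G\in Z(x)$ is adjacent to $F$.
\item[\rm(b)] Every $G\in Z^+(x)$ has $w_G\le w_F$, with equality only if
$Z^+(x)=\{G\}$.
\item[\rm(c)] If $d(x)\ge2$, then no two facets in $Z(x)$ are adjacent, and
$|Z^+(x)|\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The projection $y\mapsto y+(1+\eta_F(y))x$ along $x$ maps $G$ into
$F\cap G$, and it lowers dimension by at most one.

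(b) This follows from $w_F=\sum_{G\in Z^+(x)}\eta_G(x)\,w_G$.

(c) A vertex $v\notin F$ lies on at most one facet in $Z(x)$, since otherwise
$x+v\in S_1$. Two adjacent facets in $Z(x)$ would share such a vertex.
Furthermore, $v$ lies on at least $n\ge3$ facets, so at least two of them
belong to $Z^+(x)$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $\delta(x)\ge3$ and $F=F_x$.
\begin{itemize}
\item[\rm(a)] $Z(x)$ consists of a single facet $G$. A vertex $v\notin F$ lies
on $G$ if and only if $\eta_F(v)\ge1$.
\item[\rm(b)] If $\ell(x)\ge3$, then the origin is the only lattice point of
$P$ at which both $\eta_F$ and $\eta_G$ vanish.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $v\notin F$ be a vertex. Then $x+v$ is a root. It lies on $F$ if and
only if $\eta_F(v)=0$, and the other facets through it are the members of
$Z(x)$ that contain $v$. So $v$ lies on exactly one member of $Z(x)$ if
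$\eta_F(v)\ge1$, and on none otherwise. In particular $Z(x)\ne\emptyset$.

Suppose that $Z(x)$ contains two facets $G\ne G'$. Choose a vertex
$v\in G\setminus F$. Then $y=x+v$ is a root on $G$, and $v\notin G'$. By
Lemma~\ref{lem:two}, the facets $G$ and $G'$ are not adjacent, hence
$G'\in Z^+(y)$ and $w_{G'}\le w_G$. By symmetry equality holds, so
$Z^+(y)=\{G'\}$. Lemma~\ref{lem:two}(c) now gives $d(y)\le1$, and thus
$d(x)\le2$. We also have $\eta_H(-x)=\eta_H(v)$ for all facets $H\ne G,G'$,
while $\eta_G(-x)=\eta_{G'}(-x)=0$. So $-x$ belongs to $P$ and lies on all
facets through $v$ other than $G$. There are at least two of these, whence
$\ell(x)=1$. This contradicts $\delta(x)\ge3$.

(b) Let $Y=\{y\in G\cap M:\eta_F(y)=0\}$. This set is not empty, since it
contains $v+\eta_F(v)x$ for each vertex $v\in G\setminus F$. For $y\in Y$ we
have $x+y\in F\cap G$. As $x=(x+y)-y$ and $\ell(x)\ge3$, the point $y$ must be
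a root. Now let $z\in P\cap M$ with $\eta_F(z)=\eta_G(z)=0$.
Lemma~\ref{lem:add} gives $Y+z\subseteq Y$. Since $Y$ is finite, $z=0$.
\end{proof}

\begin{lemma}\label{lem:four}
If $\delta(x)\ge4$ and $F=F_x$, then $\eta_F\le1$ on $P$.
\end{lemma}

\begin{proof}
Let $Z(x)=\{G\}$, and suppose that $\eta_F(v)\ge2$ for a vertex $v$. Then
$y=x+v$ is a root on $G$ with $\delta(y)\ge3$ and $F\in Z^+(y)$. So
$Z(y)=\{H\}$ with $H\ne F,G$, and therefore $H\in Z^+(x)$.
Lemma~\ref{lem:two}(b,c) yields
\[
w_H<w_F<w_G .
\]
Choose a vertex $v'\in H\setminus G$. Then $z=y+v'$ is a root on $H$, and
Lemma~\ref{lem:two}(b) forces $F,G\in Z(z)$. Since $F$ and $G$ are adjacent,
$d(z)\le1$, and so $d(x)\le3$. Since $z\ne0$, Lemma~\ref{lem:three}(b) gives
$\ell(x)\le2$. This contradicts $\delta(x)\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}(a,b)]
We may assume $\delta(x)\ge4$. Let $F=F_x$ and $Z(x)=\{G\}$, and call
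$(\eta_F(z),\eta_G(z))$ the \emph{type} of a point $z$. By
Lemmas~\ref{lem:three} and~\ref{lem:four}, every vertex with $\eta_F>0$ has
type $(1,-1)$. Let $v$ be one of them. Then $y=x+v$ is a root of type $(0,-1)$
with $\delta(y)\ge3$, so $Z(y)=\{F\}$.

The form $\eta_F+\eta_G$ does not vanish at $x$, so it is positive at some
vertex $v'$. Necessarily $\eta_G(v')>0$. By Lemma~\ref{lem:three}(a) for $y$ we
have $v'\in F$. Thus $v'$ has type $(-1,b)$ with $b\ge2$.
\begin{itemize}
\item \underline{$d(x)\le4$ :} Since $\eta_G(v')\ge2$, Lemma~\ref{lem:four}
for $y$ gives $d(y)\le3$.
\item \underline{$\ell(x)\le3$ :} Suppose not, so that $\ell(y)\ge3$. The
point $y+v'$ is a root on $F$. Hence $z=y+v'+v$ lies in $P$, and its type is
$(0,b-2)$. Because $\eta_H(y)\ge0$ for all $H\ne G$, the point $z+(b-2)y$ lies
in $P$ as well. It has type $(0,0)$, so $z=-(b-2)y$ by
Lemma~\ref{lem:three}(b). If $b=2$, then $y=-v-v'$. If $b>2$, then $-y\in P$
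by convexity. In this case $-y$ lies on all facets in $Z^+(y)$, so $-y\in S_1$
by Lemma~\ref{lem:two}(c). Both cases contradict $\ell(y)\ge3$.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Theorem \ref{thm:gor}}

Let $P$ be Gorenstein of index $r$. We regard its vertex set $\V$ as a set of
points of degree one in $\oM$. The cone $\sigma$ is cut out by inequalities
$a_F\ge0$, where $a_F$ is an integral linear form with $a_F(m)=1$.
Consequently $u-m\in\sigma$ for every interior lattice point $u$ of $\sigma$.
For $u\in\sigma$ let $\codim u$ be the codimension of the smallest face of
$\sigma$ containing $u$. A point of $kP$ lies in the $(s-2)$-skeleton if and
only if $\codim u>r$.

Write $m=\sum_{v\in\V}c_vv$ with rational $c_v>0$. Note that
$\sum_vc_va_F(v)=1$ for every facet $F$.

\begin{lemma}\label{lem:potential}
There is a quadratic polynomial $\phi$ on $\oM_\R$, with positive definite
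quadratic part, such that
\begin{align}
\phi(u)&=\sum_{v\in\V}c_v\,a_F(v)\,\phi(u+v)
   &&\text{whenever } a_F(u)=0,\label{eq:mean}\\
\phi(u)&=\phi(u+m)+s-2\deg u &&\text{for all } u.\label{eq:drift}
\end{align}
\end{lemma}

\begin{proof}
The tensor $\sum_vc_v\,v\otimes v$ is positive definite. Its inverse is a
scalar product $(\cdot,\cdot)$ with
\begin{equation}\label{eq:iso}
\sum_vc_v\,(u,v)\,v=u\qquad\text{for all } u .
\end{equation}
Applying $\deg$ gives $(u,m)=\deg u$, and taking the trace gives
$\sum_vc_v|v|^2=n+1$. Put
\[
q=\sum_vc_v|v|^2\,v,\qquad\phi(u)=|u|^2-(q,u).
\]
Then $\phi(u+m)-\phi(u)=2\deg u+r-(n+1)$, which is \eqref{eq:drift}. Next,
$\phi(u+v)-\phi(u)=2(u,v)+|v|^2-(q,v)$. By \eqref{eq:iso},
\[
\sum_vc_va_F(v)\bigl(\phi(u+v)-\phi(u)\bigr)=2a_F(u)+a_F(q)-a_F(q),
\]
which gives \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gor}]
We maximize or minimize $\phi$, according to the sign of $s-2\kappa$.
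\begin{itemize}
\item \underline{$2\kappa<s$ :} Among the points of $K\cap\sigma$ of degree
$\kappa$, choose $u$ with $\phi(u)$ maximal. Suppose $\codim u\le r$. By
\eqref{eq:mean}, to any boundary point of $\sigma$ we can add a vertex so that
the codimension drops and $\phi$ does not. After at most $r$ additions we
reach an interior point $u'$ with $\phi(u')\ge\phi(u)$. The point $u'-m$ lies
in $K\cap\sigma$ and has degree at most $\kappa$, hence exactly $\kappa$. By
\eqref{eq:drift},
\[
\phi(u'-m)=\phi(u')+s-2\kappa>\phi(u),
\]
a contradiction. So $u$ lies in the cone over an $(s-2)$-dimensional face of
$P$. Adding a vertex of that face $k-\kappa$ times proves (a).

\item \underline{$2\kappa\ge s$ :} Let $U\ne\emptyset$ be the set of points at
which $\phi$ attains its minimum on all of $K\cap\sigma$. For $u\in U$,
equations \eqref{eq:mean} and \eqref{eq:drift} show:
\begin{itemize}
\item[(i)] if $a_F(u)=0<a_F(v)$ for a facet $F$ and a vertex $v$, then
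$u+v\in U$;
\item[(ii)] if $u$ is interior, then $u-m\in U$ and $2\deg(u-m)=s$.
\end{itemize}
To a boundary point of $\sigma$ we can add a vertex so that the codimension
drops by exactly one, and (i) applies to such an addition. Starting from
$u\in U$, we thus reach an interior point in $U$ after exactly $\codim u$
additions. By (ii) we get $2\kappa=s$ and
\[
\deg u+\codim u-r=\kappa .
\]
Hence $\codim u\le r$ for all $u\in U$.

Now let $y\in K\cap\sigma$. A multiple of $m$ is a combination of all vertices
with positive integer coefficients, so we can write
\[
y+tm=u+v_1+\dots+v_j\qquad\text{with } u\in U,\ v_i\in\V,\ t\ge0 .
\]
Choose such an expression with $t+j$ minimal, and suppose $t>0$. If $u$ is
interior, then (ii) allows us to lower $t$. If $a_F(u)=0$, then $a_F(v_i)>0$
for some $i$, and (i) allows us to lower $j$. So $t=0$, and
$\codim y\le\codim u\le r$. This proves (b).\qedhere
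\end{itemize}
\end{proof}

\begin{remark}\label{rem:pseudo}
In the first case, the proof of $\codim u>r$ does not use that $\V$ generates
$\sigma$. It is enough that $\V$ consists of lattice points of $\sigma$ of
degree one and generates a cone with $m$ in its interior. So let $Q$ be a
rational polytope whose dual is a lattice polytope, and suppose that
$\Delta=\conv(Q\cap M)$ has the origin in its interior. Take the cone over $Q$
for $\sigma$ and the vertices of $\Delta$ for $\V$. A point of $\Delta$ on two
facets of $Q$ lies in the $(n-2)$-skeleton of $\Delta$. Hence for $n\ge3$
every lattice point of $\Delta$ is congruent, modulo the vertices of $\Delta$,
to a point of that skeleton. In particular, \eqref{eq:HN} holds for
Mavlyutov's pseudoreflexive polytopes, see \cite{Bat17}.
\end{remark}

\section{Proof of Theorem \ref{thm:dilates}}

Let $P$ be reflexive of dimension $n>2k$. We keep the notation of the previous
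section, now with $r=1$ and $m=(0,1)$. Extend $\eta_F$ to $\oM$ by
$\eta_F(m)=0$. Then
\[
a_F=\eta_F+\deg,\qquad\sum_Fw_Fa_F=\deg,
\]
and a step reads $u\mapsto u+v-m$. A step lowers each $a_F$, as well as the
depth, by at most one. The \emph{width} of a facet is
$\wid(F)=\max_{v\in\V}a_F(v)$, so $0\le a_F\le k\wid(F)$ on $kP$.

\begin{lemma}\label{lem:steer}
Let $x$ be a lattice point of $kP$.
\begin{itemize}
\item[\rm(a)] If $d(x)\ge a_F(x)$, there is a walk of length $a_F(x)$ from $x$
to $kF$.
\item[\rm(b)] $d(x)$ is smaller than the number of lattice points of $kP$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $a_F(x)>0$. Then $x$ lies on at most one facet, and $F$ has a vertex
outside that facet. By Lemma~\ref{lem:add} this vertex gives a step, which
lowers $a_F$ by one. Now use induction.

(b) The vertices generate $\Lambda_0$ as a monoid, so $d(x)<\infty$ by
Theorem~\ref{thm:gor}. A shortest walk to $S_k$ repeats no point.
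\end{proof}

The main point is that a deep point is close to a wide facet.

\begin{proposition}\label{prop:wide}
Let $h$ be a positive integer and $T=(8kh)^{8k}$. If a lattice point
$x\in kP$ has $d(x)>T$, then there is a facet $F$ with $a_F(x)\le T$ and
$\wid(F)>h$.
\end{proposition}

\begin{proof}
Let $J$ be the set of facets with $a_F(x)\le T$, and suppose that all of them
have width at most $h$. Since $\sum w_Fa_F(x)=k$, the set $J$ is not empty. A
walk of length at most $T$ from $x$ avoids $S_k$ and touches only facets in
$J$. Put
\[
E=\oM_\R\Big/\bigcap_{F\in J}\ker a_F,\qquad\rho=\dim E,
\]
and let $W$ be the set of vertices with non-zero image in $E$. We abbreviate
\[
b=kh+1,\qquad R=32k(k+1)b,\qquad
\varepsilon=\frac{2k}{R}=\frac1{16(k+1)b},
\]
and note that $Rb\le256k^4h^2\le T$.

\begin{itemize}
\item \underline{An estimate for linear forms :} Let $\psi$ be a linear form
on $\oM_\R$ with $0\le\psi\le\Psi$ on $\V$. We claim that
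\begin{equation}\label{eq:est}
\psi(v)\le b\,\psi(m)+k\Psi/R\qquad\text{for all } v\in W .
\end{equation}
Indeed, $v\notin F$ for some $F\in J$. By Lemma~\ref{lem:steer}(a) we can walk
to $kF$ in at most $kh$ steps, and then make the step given by $v$. Doing this
$R$ times, starting at $x$, takes at most $Rb\le T$ steps. The end point $u$
satisfies $k\Psi\ge\psi(u)\ge R\psi(v)-Rb\,\psi(m)$, which proves the claim.

Split $\deg=f+e$, where $f=\sum_{F\in J}w_Fa_F$ and
$e=\sum_{F\notin J}w_Fa_F$. The form $f$ is defined on $E$. We have
$0\le e\le1$ on $\V$, and $e(m)\le e(x)/T\le k/(Rb)$. So \eqref{eq:est} gives
\begin{equation}\label{eq:small}
e(v)\le\varepsilon\qquad\text{for all } v\in W .
\end{equation}

\item \underline{An optimal scalar product :} We now identify vectors with
their images in $E$. Consider all $c\in\R_{\ge0}^W$ with
$\sum_{v\in W}c_vv=m$ in $E$. Applying the forms $a_F$, $F\in J$, shows
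$c_v\le1$, so these $c$ form a polytope. It contains a strictly positive
vector. Choose $c$ in it so that the determinant of $\sum c_v\,v\otimes v$ is
maximal. This tensor is positive definite, and its inverse is a scalar product
on $E$ that satisfies \eqref{eq:iso}. The derivative of the logarithm of the
determinant with respect to $c_v$ is $|v|^2$. As the constraints are linear,
Lagrange multipliers provide a linear form $\psi$ on $E$ with
\[
|v|^2\le\psi(v)\quad\text{for all } v\in W,\qquad
\text{with equality if } c_v>0 .
\]
For the other vertices both sides vanish. The trace of \eqref{eq:iso} gives
$\psi(m)=\sum c_v|v|^2=\rho$. Let $\Psi=\max_{v\in W}\psi(v)$ and
$\mu=\sum c_v$. By \eqref{eq:est} we have $\Psi\le b\rho+\Psi/2$, and by
\eqref{eq:small} we have $(1-\varepsilon)\mu\le f(m)\le1$. Thus
\[
\Psi\le2b\rho,\qquad\mu\le2 .
\]
A point $y\in\sigma$ of degree $k+1$ has $|y|\le(k+1)\sqrt\Psi$. Using
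$f(v)+e(v)=1$, then \eqref{eq:iso}, \eqref{eq:small} and the Cauchy-Schwarz
inequality, we get
\begin{equation}\label{eq:ym}
\begin{split}
(y,m)&=\sum_vc_v(y,v)=f(y)+\sum_vc_v(y,v)\,e(v)\\
&\le k+1+\varepsilon\sqrt\mu\,|y|\;\le\;k+1+\rho/8 .
\end{split}
\end{equation}

\item \underline{$\rho\le4k+3$ :} Suppose $\rho\ge4(k+1)$, and put
$\phi(u)=|u|^2-\psi(u)$. Let $u$ be reached from $x$ in fewer than $T$ steps.
Let $F\in J$ be the facet containing $u$, or any member of $J$ if $u$ is
interior. We have
\[
\sum_vc_va_F(v)=1,\qquad\sum_vc_va_F(v)\,(u,v)=a_F(u)\ge0 .
\]
So there is a vertex $v\notin F$ with $c_v>0$ and $(u,v)\ge0$. It gives a
step, and $y=u+v$ satisfies $\phi(y)=\phi(u)+2(u,v)\ge\phi(u)$. By
\eqref{eq:ym},
\[
\phi(y-m)=\phi(y)-2(y,m)+|m|^2+\rho\;\ge\;\phi(u)+\rho/4 .
\]
We can make $T$ such steps in succession. But
$-k\Psi\le\phi\le k^2\Psi$ on $kP$. Hence $T\rho/4\le k(k+1)\Psi$, which gives
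$T\le8k(k+1)b<R$, a contradiction.

\item \underline{$J$ contains all facets :} Among the forms $\eta_F$,
$F\in J$, choose a basis of their span. It defines a map
$\pi:\oM\to\Z^p$ with $p\le\rho\le7k$. The vectors $\pi(v)$, $v\in\V$,
positively span $\R^p$. Their entries are at most $h$ in absolute value, and
those of $\pi(x)$ are at most $kh$. By Carath\'eodory's theorem,
$-\pi(x)=\sum_{i=1}^p\lambda_i\pi(v_i)$ with $\lambda_i\ge0$ and linearly
independent $\pi(v_i)$. Cramer's rule gives
\[
\sum_i\lambda_i\le p\cdot p!\,kh^p\le k(7kh)^{7k}\le T-k .
\]
The point $z=x+\sum\lambda_iv_i$ has $\eta_F(z)=0$ for $F\in J$, and
$\eta_F(z)>T-k-\sum\lambda_i\ge0$ for $F\notin J$. Since
$\sum w_F\eta_F=0$, there is no facet outside $J$.
\end{itemize}
It follows that $E=\oM_\R$. A lattice point of $kP$ is therefore determined by
the values of $\rho$ suitable forms $a_F$, each of which lies in
$\{0,\dots,kh\}$. So $kP$ has at most $b^{7k}\le T$ lattice points. This
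contradicts Lemma~\ref{lem:steer}(b).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:dilates}]
Say that a lattice point $x\in kP$ has \emph{property $(i,L)$} if $d(x)>L$ and
there is a sum $g$ of $i$ vertices such that
\[
a_F(x)\ge\tfrac12a_F(g)+L\qquad\text{for all facets $F$ with } a_F(g)>0 .
\]
Then $x-\frac12g\in\sigma$, and so $i\le2k$. Property $(0,L)$ just says
$d(x)>L$. Hence it suffices to prove the following claim and to apply it
$2k+1$ times.

\medskip\noindent
\emph{Claim. Let $L\ge100k^2$ be an integer. If some point $x$ has property
$(i,L^{16k})$, then some point $x'$ has property $(i+1,L)$.}
\medskip

Put $h=(k+1)(2L+1)\le6kL$ and $T=(8kh)^{8k}$. Then
\[
T+h+L\le3(48k^2L)^{8k}\le L^{16k}.
\]
Proposition~\ref{prop:wide} gives a facet $G$ with $a_G(x)\le T$, and a vertex
$v$ with $a_G(v)=\wid(G)>h$. Walk from $x$ to $kG$ in at most $T$ steps, and
make the step given by $v$. Then repeat the following as long as possible: if
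$a_F\le2L$ at the current point for a facet $F$ with $v\notin F$, walk to $kF$
in at most $2L$ steps, and make the step given by $v$ again.

Suppose that this produces $k+1$ steps given by $v$. They occur within $h$
steps after the arrival at $kG$. Afterwards
$a_G\ge(k+1)\wid(G)-h>k\wid(G)$, which is impossible on $kP$. So the process
stops at a point $x'$ after at most $T+h$ steps in total. All these steps are
available because $d(x)>T+h+L$, and for the same reason $d(x')>L$.

We check the inequalities for $x'$ and $g+v$. If $a_F(g)>0$, then
\[
a_F(x')\ge a_F(x)+a_F(v)-T-h\ge\tfrac12a_F(g+v)+L .
\]
If $a_F(g)=0<a_F(v)$, then $a_F(x')\ge2L+1$ because the process has stopped,
and $a_F(x')\ge a_F(v)-1$ because the last step was given by $v$. The average
of these two inequalities is the one required.
\end{proof}

\section{Proof of sharpness}\label{sec:sharp}

The first three examples complete the proofs of Theorems~\ref{thm:four}
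and~\ref{thm:dilates}.

\begin{example}[The number of vertices]
Consider residue classes $b_i\bmod q_i$ for $i=0,\dots,n$, with
$0\le b_i<q_i$ and $\sum1/q_i=1$. Put $\deg u=\sum u_i/q_i$ and
$\oM=\{u\in\Z^{n+1}:\deg u\in\Z\}$. The simplex $P$ with vertices $q_ie_i$ is
reflexive with interior point $m=(1,\dots,1)$, and the forms $a_F$ are the
coordinates. If $k=\sum b_i/q_i$ is an integer, then $x=(b_0,\dots,b_n)$ is a
lattice point of $kP$.

At a point with exactly one zero coordinate there is only one step. It
subtracts $1$ from the $i$-th coordinate modulo $q_i$, for every $i$. So if
each of the integers $0,\dots,L-1$ lies in exactly one of the classes, then
$d(x)\ge L$ by Lemma~\ref{lem:add}.

For $n\ge3$ take $0\bmod2$ and $1\bmod3$, together with the $n-1$ classes
\[
3,\ 5,\ \underbrace{4,\ \dots,\ 4}_{n-3}\quad\bmod 6(n-1).
\]
Here $k=1$ and $L=4$, so Theorem~\ref{thm:four}(a) is sharp.

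Next, replace a system of classes by $0\bmod2$ and the classes
$2b_i+1\bmod2q_i$. This changes $(n,k,L)$ into $(n+1,k+\frac12,2L+1)$. Applying
it $2k-2$ times to the system above, we obtain $C(k)\ge5\cdot4^{k-1}-1$, with
examples in all dimensions greater than $2k$.
\end{example}

\begin{example}[The number of summands]
Let $M=\Z^2\oplus\Z^{n-2}$ with $n\ge3$, and let $P$ consist of all
$(\alpha,\beta,z)$ with
\[
\alpha-\beta\le1,\qquad\beta-2\alpha\le1,\qquad\alpha+\beta+6\|z\|_1\le1 .
\]
Its vertices are $(1,0,0)$, $(0,1,0)$ and $(-2,-3,\pm e_i)$, so $P$ is
reflexive. The only other point of $S_1$ is $(-2,-3,0)$. The vector $(-1,-2)$
is not a signed sum of at most two of $(1,0)$, $(0,1)$, $(-2,-3)$. So the root
$(-1,-2,0)$ needs three summands in Theorem~\ref{thm:four}(b).
\end{example}

\begin{example}[The codimension]
For $n=3$, the cube $[-1,1]^3$ has $\Lambda_0\ne\Lambda_1$. For $n\ge4$ we use
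the $3$-reflexive hexagon of Kasprzyk and Nill \cite{KN12}. Put
\[
A=\{y\in\Z^3:y_1+y_2+y_3=0\},\qquad A'=A+\Z(\tfrac13,\tfrac13,-\tfrac23),
\]
and $M=\Z^2\oplus A'\oplus\Z^{n-4}$. The unit ball $B$ of the norm
$\|(y,z)\|=\|y\|_\infty+\|z\|_1$ on $A_\R\oplus\R^{n-4}$ has its vertices in
$A\oplus\Z^{n-4}$. Let $P$ consist of all $(\alpha,\beta,y,z)$ with
\[
\alpha-2\beta\le1,\qquad\beta-2\alpha\le1,\qquad
\alpha+\beta+3\|(y,z)\|\le1 .
\]
This is the convex hull of $(1,0,0,0)$, $(0,1,0,0)$ and
$\{(-1,-1)\}\times B$. Its facet inequalities are integral on $M$, so it is
reflexive.

Consider a lattice point of $P$ with $y\notin A$. Its norm $\|(y,z)\|$ lies in
$\frac13\Z\setminus\Z$ and between $\frac23$ and $1$, so it equals $\frac23$.
Then $\alpha+\beta\le-1$, which forces $(\alpha,\beta)=(-1,-1)$. Such points
exist, and each of them lies on exactly two facets. Hence $\Lambda_{n-3}$ is
contained in $\Z^2\oplus A\oplus\Z^{n-4}$, while $\Lambda_{n-2}$ is not.

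Iterated lattice pyramids over these polytopes show that $s-2$ cannot be
replaced by $s-3$ in Theorem~\ref{thm:gor}(a), for any $n\ge s\ge3$.
\end{example}

Finally, Remark~\ref{rem:pseudo} does not extend to all lattice polytopes with
a single interior lattice point.

\begin{example}[The hypothesis]
In $\{y\in\Z^4:\sum y_i=4\}$ take the tetrahedron with vertices $(3,1,0,0)$,
$(0,3,1,0)$, $(1,0,3,0)$ and $(0,0,0,4)$. Its only interior lattice point is
$(1,1,1,1)$, which we take as the origin, and its edges are primitive. The
form $y_1+4y_2+2y_3$ vanishes modulo $7$ at the origin and at the vertices,
but not at the point $(2,1,1,0)$ of the facet $y_4=0$. So
$\Lambda_1\ne\Lambda_2$.
\end{example}

\end{document}
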